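\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Recurrence, rigidity, and Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Griesmer's theorem that there is a set of integers whose translates are all sets of recurrence and all sets of rigidity for weak mixing systems. The original proof transfers a concentration inequality from large finite groups to the integers. We instead define one distance function on the system whose recurrence is being tested, and show that it is invariant. The invariance comes from Chebyshev's inequality and a union bound.
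\end{abstract}

\maketitle

\section{Motivation}

Along a set of recurrence, every set of positive measure in every measure preserving system comes back to meet itself. Along a set of rigidity, the powers of one transformation converge to the identity. The first property asks a set of integers to be large and the second asks it to be small, so it is natural to ask how far they can coexist.

\begin{question}\label{qMain}
Can all the translates of a single set of integers have both properties, with the rigid systems weak mixing?
\end{question}

Griesmer \cite{Gr} showed that they can. His theorem strengthens Forrest's example of a set of recurrence which is not a set of strong recurrence \cite{Fo}, as well as a construction of rigidity sequences by Fayad and Kanigowski \cite{FK}. It also yields sets of positive density whose popular difference sets contain no Bohr neighborhood.

The hard part of his proof is the recurrence, which is obtained from concentration of measure in products of cyclic groups. Here we obtain it directly, without a concentration inequality and without passing through finite groups or dense sets of integers.

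\section{Recurrence and rigidity}

A \emph{system} $(X,\mu,T)$ consists of a probability space and an invertible measure preserving transformation of it. All subsets of $X$ that we consider are measurable.

\subsection{Definitions}
Let $\delta>0$. We call $S\subseteq\mathbb Z$ a
\begin{enumerate}
\item[$\bullet$] \emph{set of $\delta$-recurrence} if, whenever $(X,\mu,T)$ is a system and $\mu(D)\geq\delta$, some $n\in S$ satisfies $\mu(D\cap T^nD)>0$;

\smallskip

\item[$\bullet$] \emph{set of recurrence} if it is a set of $\delta$-recurrence for every $\delta>0$;

\smallskip

\item[$\bullet$] \emph{WM set of rigidity} if it is infinite and there is a nontrivial weak mixing system in which, for every $D$, we have $\mu(D\triangle T^nD)\to0$ as $|n|\to\infty$ within $S$.
\end{enumerate}

\subsection{Results}
We prove the main theorem of \cite{Gr}.

\begin{theorem}[{\cite[Theorem 2.1]{Gr}}]\label{thmMain}
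There exists $S\subseteq\mathbb Z$ such that, for each $m\in\mathbb Z$, the set $S+m$ is a set of recurrence and a WM set of rigidity.
\end{theorem}

The proof provides infinitely many return times in each $S+m$, so the recurrence does not rely on the time $n=0$.

We quote three textbook results, each stated where it is used: the existence of perfect Kronecker sets, the existence of spectral measures, and the criterion for a Gaussian system to be weak mixing. Everything else is proved below.

\subsection{Outline of the article}
Section \ref{secKronecker} reduces Theorem \ref{thmMain} to Proposition \ref{propBalls}; this reduction is Griesmer's. The new argument is in Sections \ref{secLipschitz} and \ref{secProof}, which prove the proposition. Section \ref{secStandard} supplies proofs of two standard lemmas used in the reduction.

\section{Kronecker sets, Proof of Theorem \ref{thmMain}}\label{secKronecker}

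Write $\mathbb T=\mathbb R/\mathbb Z$, $\mathcal S^1=\{z\in\mathbb C:|z|=1\}$, and $e_n(t)=\exp(2\pi int)$. A Borel measure on $\mathbb T$ is \emph{continuous} if it has no atoms. Rigidity will be checked with the following well-known criterion (see \cite{BDLR}).

\begin{lemma}\label{lemGaussian}
Let $S\subseteq\mathbb Z$ be infinite and let $\rho$ be a continuous probability measure on $\mathbb T$. If $\int|e_n-1|\,d\rho\to0$ as $|n|\to\infty$ within $S$, then $S$ is a WM set of rigidity.
\end{lemma}

\subsection{Kronecker sets}
There is a Cantor set $K\subseteq\mathbb T$ on which every continuous function $K\to\mathcal S^1$ is a uniform limit of characters $e_n$ \cite[Theorem 5.2.2]{Ru}. Fix such a \emph{Kronecker set} and a continuous probability measure $\sigma$ on it. Put $\|g\|:=\int|g|\,d\sigma$, and let $G$ be the multiplicative group of Borel functions $\mathbb T\to\mathcal S^1$, modulo $\sigma$-null sets, with the invariant metric $\|g-h\|$. Then
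\begin{equation}\label{eqDense}
\{e_n:n\in\mathbb Z\}\text{ is dense in }G.
\end{equation}
Indeed, write $g\in G$ as $\exp(iu)$ with $u$ real and bounded, approximate $u$ in $L^1(\sigma)$ by a continuous real function $v$, and approximate $\exp(iv)$ uniformly on $K$ by a character.

\begin{proposition}\label{propBalls}
For $f\in G$ and $\varepsilon>0$, every translate of
\[
Q(f,\varepsilon):=\{n\in\mathbb Z:\|e_n-f\|<\varepsilon\}
\]
is a set of recurrence.
\end{proposition}

This is Proposition 3.2 of \cite{Gr}, and it carries the difficulty of the theorem. The proof there replaces recurrence by a statement about sets of positive upper Banach density. It then approximates $f$ inside a large finite group of step functions, moves a dense set of integers into that group by an averaging argument, and applies an exponential concentration inequality for Hamming balls, adapted from \cite{McD}. Ackelsberg \cite{Ac} carries the strategy over to countable abelian groups. Griesmer \cite{Gr2} later found examples inside any given set whose translates are all sets of recurrence, again using Hamming balls. We do not address these extensions. Badea, Grivaux, and Matheron \cite{BGM} give a different construction of a rigidity sequence, with the weaker conclusion that it is dense in the Bohr topology.

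\subsection{Finite sets of return times}
We also need a compactness lemma due to Forrest \cite{FoThesis}.

\begin{lemma}\label{lemFinite}
For each $\delta>0$, every set of recurrence has a finite subset which is a set of $\delta$-recurrence.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmMain}]
As $\sigma$ is continuous, we can partition $\mathbb T$ into Borel sets $K_m$, $m\in\mathbb Z$, of positive measure. Define $f\in G$ by $f=e_{-m}$ on $K_m$. By Proposition \ref{propBalls} and Lemma \ref{lemFinite}, for each $j\geq1$ there is a finite set $S_j\subseteq Q(f,1/j)$ such that $S_j+m$ is a set of $\frac1j$-recurrence whenever $|m|\leq j$. (Take the union of the finite sets obtained for these $2j+1$ values of $m$.) Let
\[
S:=\bigcup_{j\geq1}S_j,
\]
and fix $m\in\mathbb Z$.

Given a system and a set $D$ with $\mu(D)>0$, each large $j$ provides an $n\in S_j+m$ with $\mu(D\cap T^nD)>0$. So $S+m$ is a set of recurrence. Two distinct characters agree at only finitely many points, so $\|e_n-f\|>0$ for every $n$, and no integer lies in infinitely many $S_j$. Hence there are infinitely many such return times, and in particular $S$ is infinite.

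Since each $S_j$ is finite, $\|e_n-f\|\to0$ as $|n|\to\infty$ within $S$. Therefore
\[
\int_{K_m}|e_{n+m}-1|\,d\sigma=\int_{K_m}|e_n-f|\,d\sigma\leq\|e_n-f\|\to0.
\]
Lemma \ref{lemGaussian}, applied to the normalized restriction of $\sigma$ to $K_m$, shows that $S+m$ is a WM set of rigidity.
\end{proof}

\section{Lipschitz functions are invariant}\label{secLipschitz}

The next lemma takes the place of measure concentration. Its point is that an $L^2$ norm is bounded by an $L^1$ norm, so that a change on a set of $\sigma$-measure $1/r$ has an effect on a set of spectral measure only $O(1/r^2)$.

\begin{lemma}\label{lemLipschitz}
Let $(X,\mu,T)$ be a system. If $F\in L^2(\mu)$ satisfies
\[
\|F\circ T^n-F\|_{L^2(\mu)}\leq\|e_n-1\|\qquad\text{for all }n\in\mathbb Z,
\]
then $F\circ T=F$ almost everywhere.
\end{lemma}

\begin{proof}
By Herglotz's theorem there is a finite positive measure $\nu$ on $\mathbb T$, the spectral measure of $F$, with $\int e_n\,d\nu=\langle F\circ T^n,F\rangle$ for all $n$. Thus
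\[
\|e_n-e_m\|_{L^2(\nu)}=\|F\circ T^{n-m}-F\|_{L^2(\mu)}\leq\|e_n-e_m\|.
\]
Let $H$ be the group of $\mathcal S^1$-valued functions in $L^2(\nu)$, which is complete in the $L^2(\nu)$ metric. By \eqref{eqDense}, the map $e_n\mapsto e_n$ extends to a $1$-Lipschitz map $\pi:G\to H$. It is a homomorphism, since multiplication is continuous in both groups.

Suppose $g\in G$ and $g^k=1$, where $k\geq1$. Then $\pi(g)$ takes its values in the $k$th roots of unity, and those other than $1$ are at distance at least $1/k$ from $1$. Chebyshev's inequality gives
\begin{equation}\label{eqCheb}
\nu\{\pi(g)\neq1\}\leq k^2\|\pi(g)-1\|_{L^2(\nu)}^2\leq k^2\|g-1\|^2.
\end{equation}
Now cut $\mathbb T$ into $r$ sets of $\sigma$-measure $1/r$, and let $g_i$ equal $g$ on the $i$th set and $1$ elsewhere. Then $g=g_1\cdots g_r$, $g_i^k=1$, and $\|g_i-1\|\leq2/r$. Applying \eqref{eqCheb} to each $g_i$, we get
\[
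\nu\{\pi(g)\neq1\}\leq\sum_{i=1}^r\nu\{\pi(g_i)\neq1\}\leq\frac{4k^2}{r}.
\]
Since $r$ is arbitrary, $\pi(g)=1$.

Rounding to $k$th roots of unity shows that $e_1$ is a limit in $G$ of elements of finite order. So $\pi(e_1)=1$, that is, $\|F\circ T-F\|_{L^2(\mu)}=\|e_1-1\|_{L^2(\nu)}=0$.
\end{proof}

\section{Proof of Proposition \ref{propBalls}}\label{secProof}

\begin{proof}
We have $Q(f,\varepsilon)+m=Q(e_mf,\varepsilon)$, so it is enough to show that $Q:=Q(f,\varepsilon)$ is a set of recurrence. Let $(X,\mu,T)$ be a system and let $\mu(D)>0$. Define
\[
F(x):=\inf\{\|e_n-f\|:n\in\mathbb Z,\ T^nx\in D\},
\]
with $F(x):=2$ if the orbit of $x$ misses $D$. This function is bounded and measurable. Replacing $x$ by $T^mx$ replaces each visit time $n$ by $n-m$, which changes $\|e_n-f\|$ by at most $\|e_{n-m}-e_n\|=\|e_m-1\|$. Hence
\[
|F(T^mx)-F(x)|\leq\|e_m-1\|\qquad\text{for all }x\in X,\ m\in\mathbb Z,
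\]
and Lemma \ref{lemLipschitz} shows that $F$ is invariant.

By \eqref{eqDense} there is some $q\in Q$. Then $F<\varepsilon$ on $T^{-q}D$, so invariance gives $F<\varepsilon$ almost everywhere on $D$. This says that almost every $x\in D$ has $T^nx\in D$ for some $n\in Q$. As $Q$ is countable, some $n\in Q$ satisfies $\mu(D\cap T^nD)=\mu(T^{-n}D\cap D)>0$.
\end{proof}

\begin{remark}
The ideas in the last two sections have classical precedents. Distance functions are the usual test functions in the study of concentration \cite{GM}, and $G$ is the monothetic L\'evy group studied by Glasner \cite{Gl} and by Furstenberg and Weiss; its relation to Griesmer's proof is discussed in \cite[Section 5]{BGM}. Cutting a function into $r$ small pieces is the device that shows that $L^p[0,1]$, $0<p<1$, has no nonzero continuous linear functional \cite{Day}. The comparison of $r\cdot r^{-2}$ with $1$ also underlies Enflo's obstruction to embedding cubes in Hilbert space \cite{En}. None of these results is used here.
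\end{remark}

\section{Two standard lemmas}\label{secStandard}

\begin{proof}[Proof of Lemma \ref{lemGaussian}]
Let $T$ be the shift on $X=\mathbb R^{\mathbb Z}$, and let $\mu$ be the measure under which the coordinates $Y_k$ form a centered stationary Gaussian process with $\int Y_{k+n}Y_k\,d\mu=\operatorname{Re}\int e_n\,d\rho$. A Gaussian system is weak mixing when the spectral measure of its process is continuous \cite[Chapter 14, \S2]{CFS}. That is the case here, the spectral measure being the symmetrization of $\rho$. As $|n|\to\infty$ within $S$,
\[
\|Y_k\circ T^n-Y_k\|_{L^2(\mu)}^2=2\operatorname{Re}\int(1-e_n)\,d\rho\to0.
\]
Since $Y_k$ has a continuous distribution, $\mu(D\triangle T^nD)\to0$ for each set $D=\{Y_k\leq a\}$. The sets $D$ with this property form an algebra closed under limits in measure, so they include all measurable sets.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemFinite}]
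Let $Q$ be a set of recurrence. Let $\tau$ be the left shift on $\{0,1\}^{\mathbb Z}$ and let $C=\{\omega:\omega_0=1\}$. The $\tau$-invariant probability measures $\lambda$ with $\lambda(C)\geq\delta$ form a weak$^*$ compact set $M$. It is covered by the open sets $\{\lambda:\lambda(C\cap\tau^nC)>0\}$, $n\in Q$, and hence by those with $n$ in some finite set $E\subseteq Q$.

Given a system and a set $D$ with $\mu(D)\geq\delta$, let $\lambda$ be the image of $\mu$ under $x\mapsto(1_D(T^kx))_{k\in\mathbb Z}$. Then $\lambda\in M$, so $\mu(D\cap T^nD)=\lambda(C\cap\tau^nC)>0$ for some $n\in E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac} E. M. Ackelsberg, \emph{Rigidity, weak mixing, and recurrence in abelian groups}, Discrete Contin. Dyn. Syst. \textbf{42} (2022); arXiv:2110.01802.

\bibitem{BGM} C. Badea, S. Grivaux, and \'E. Matheron, \emph{Rigidity sequences, Kazhdan sets and group topologies on the integers}, J. Anal. Math. \textbf{143} (2021); arXiv:1812.09014.

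\bibitem{BDLR} V. Bergelson, A. del Junco, M. Lema\'nczyk, and J. Rosenblatt, \emph{Rigidity and non-recurrence along sequences}, Ergodic Theory Dynam. Systems \textbf{34} (2014); arXiv:1103.0905.

\bibitem{CFS} I. P. Cornfeld, S. V. Fomin, and Ya. G. Sinai, \emph{Ergodic theory}, Springer, 1982.

\bibitem{Day} M. M. Day, \emph{The spaces $L^p$ with $0<p<1$}, Bull. Amer. Math. Soc. \textbf{46} (1940), 816--823.

\bibitem{En} P. Enflo, \emph{On the nonexistence of uniform homeomorphisms between $L_p$-spaces}, Ark. Mat. \textbf{8} (1969), 103--105.

\bibitem{FK} B. Fayad and A. Kanigowski, \emph{Rigidity times for a weakly mixing dynamical system which are not rigidity times for any irrational rotation}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 2529--2534.

\bibitem{FoThesis} A. H. Forrest, \emph{Recurrence in dynamical systems: a combinatorial approach}, Ph.D. thesis, The Ohio State University, 1990.

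\bibitem{Fo} A. H. Forrest, \emph{The construction of a set of recurrence which is not a set of strong recurrence}, Israel J. Math. \textbf{76} (1991), 215--228.

\bibitem{Gl} E. Glasner, \emph{On minimal actions of Polish groups}, Topology Appl. \textbf{85} (1998), 119--125.

\bibitem{Gr} J. T. Griesmer, \emph{Recurrence, rigidity, and popular differences}, Ergodic Theory Dynam. Systems \textbf{39} (2019); arXiv:1509.03901. Numbering refers to the arXiv version.

\bibitem{Gr2} J. T. Griesmer, \emph{Separating measurable recurrence from strong recurrence via rigidity sequences}, arXiv:1808.05609.

\bibitem{GM} M. Gromov and V. D. Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. \textbf{105} (1983), 843--854.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.

\bibitem{Ru} W. Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

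\end{thebibliography}

\end{document}
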